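\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\N}{\mathbb{N}_{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\torus}[1]{\mathbb{T}^{#1}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Diff}{Diff}
\newenvironment{summary}{\begin{quote}\small}{\end{quote}}

\title{Special $p$-groups and Heisenberg groups on compact manifolds:\\ a short proof}
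\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szabó showed that for each $r$ a single compact manifold carries faithful actions of all special $p$-groups of order $p^r$, for all primes $p$, and that the same holds for the finite Heisenberg groups of a given dimension. We give a short, elementary proof, which uses neither a decomposition of the groups nor characteristic classes. It applies equally to all finite nilpotent groups of class at most $2$ with a bounded number of generators, and the resulting actions are free.
\end{abstract}

\section{Introduction}\label{sec:intro}

The finite subgroups of a large transformation group can be severely constrained. The model is Jordan's theorem on $\GL_n(\C)$, after which Popov \cite{Popov} calls a group \emph{Jordan} if its finite subgroups have normal abelian subgroups of uniformly bounded index. Ghys conjectured that $\Diff(M)$ is Jordan whenever $M$ is a compact manifold.

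Csikós, Pyber and E.~Szabó \cite{CsPSz} refuted this for $M=\torus{2}\times\sphere{2}$, adapting Zarhin's use \cite{Zarhin} of Mumford's theta groups \cite{Mumford}. Mundet i Riera \cite{Riera} then made the $(2n+1)$-dimensional Heisenberg groups over $\Z/p$ act on one manifold for all large primes $p\equiv1\pmod{n+1}$. These examples led D.~R.~Szabó \cite{Sz19} to the following problem.

\begin{question}
Given a family of finite groups, is there one compact manifold on which all of its members act smoothly and faithfully?
\end{question}

A bound on the ranks of the elementary abelian subgroups is necessary \cite{MannSu}. In \cite{Sz19} the answer is shown to be positive for the two families below and for a common generalisation of them (Theorem~\ref{thm:central} here). This was extended in \cite[Theorem~B]{Sz23b} to the nilpotent groups of class at most $2$ and bounded rank, using the structure theory of \cite{Sz23a}. We prove all of these statements by one short argument.

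\begin{defn}
For $n\in\N$ and $d\in\Np$, the \emph{Heisenberg group} $H_{2n+1}(\Z/d)$ consists of the block matrices
$\left(\begin{smallmatrix}1&a&c\\0&I_n&b\\0&0&1\end{smallmatrix}\right)$
over $\Z/d$, where $a$ is a row and $b$ a column of length $n$.
\end{defn}

\begin{thm}[{\cite[Theorem~1.3]{Sz19}}]\label{thm:Heisenberg}
For each $n\in\N$, some compact connected smooth manifold carries a faithful smooth action of $H_{2n+1}(\Z/d)$ for every $d\in\Np$.
\end{thm}

\begin{defn}
A finite $p$-group is \emph{special} if it is elementary abelian, or if its centre, commutator subgroup and Frattini subgroup are one and the same elementary abelian group.
\end{defn}

\begin{thm}[{\cite[Theorem~1.6]{Sz19}}]\label{thm:special}
For each $r\in\N$, some compact connected smooth manifold carries a faithful smooth action of every special $p$-group of order $p^r$, for every prime $p$.
\end{thm}

\begin{rem}
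Both statements are instances of Theorem~\ref{thm:main}. It gives free actions on $\torus{2n}\times\U(5^nn!)$ and on $\torus{r}\times\U(5^r\lfloor r/2\rfloor!)^r$, respectively. The first manifold is that of \cite{Sz19}. In the second, $\torus{r}$ replaces the factor $\torus{r^2+r}$ used there.
\end{rem}

\paragraph*{Attribution}
We keep the outline of \cite{Riera}: enlarge an equivariant line bundle over a torus to a trivial bundle, using tensor powers and bundles pulled back from a quotient torus, and then pass to frames. Bringing in Waring's problem, one exponent at a time, is the idea of \cite[Lemma~5.1]{Sz19}, and our Lemma~\ref{lem:polynomial} is a polynomial form of it. Lemma~\ref{lem:Waring} is due to Hardy and Littlewood \cite{HL}, and we include the classical proof, cf.\ \cite[Chapter~5]{Davenport}. Proposition~\ref{prop:line} is a variant of the theta group construction. Lemmas~\ref{lem:standard} and~\ref{lem:transfer} are standard tools \cite{Atiyah,Husemoller}. Our contribution is the two shortcuts described at the end of \S\ref{sec:overview}.

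\paragraph*{Notations, conventions}
We write $\N=\{0,1,\dots\}$, $\Np=\{1,2,\dots\}$ and $[g,h]=g^{-1}h^{-1}gh$. The real $r$-torus is $\torus{r}$ and the unitary group is $\U(R)$. Manifolds, bundles and actions are smooth, and vector bundles are complex. For a compact connected manifold $X$, we let $K(X)$ be the Grothendieck ring of vector bundles over $X$. The class of $V$ is $[V]$, and the integer $m\geq0$ is the class of the trivial bundle $\C^m$.

\section{Overview}\label{sec:overview}
\begin{summary}
We reduce the problem to finding actions on trivial vector bundles of bounded rank, recall three facts about bundles, and describe the two remaining steps.
\end{summary}

\begin{defn}
Let $G$ act on $X$. A \emph{$G$-bundle} is a vector bundle over $X$ with a lift of the action that is linear on fibres. We call it \emph{trivial} if the underlying vector bundle is trivial. The trivialisation need not respect the action.
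\end{defn}

\begin{lem}[cf.\ \cite{Riera}]\label{lem:frames}
Let a finite group $G$ act on $X$, and let $V_1,\dots,V_s$ be trivial $G$-bundles of rank $R$. Suppose that the stabiliser of each $x\in X$ acts faithfully on $\bigoplus_j(V_j)_x$. Then $G$ acts freely on $X\times\U(R)^s$.
\end{lem}
\begin{proof}
Average to get an invariant Hermitian metric on each $V_j$. Then $G$ acts on the manifold of tuples $(x,\phi_1,\dots,\phi_s)$, where $\phi_j$ is an orthonormal basis of $(V_j)_x$. The action is free by the hypothesis on stabilisers. Each $V_j$ has a global orthonormal frame by the Gram--Schmidt process, so this manifold is diffeomorphic to $X\times\U(R)^s$.
\end{proof}

\begin{lem}\label{lem:standard}
Let $X$ be a compact connected manifold of dimension at most $2n+1$.
\begin{enumerate}
\item[(a)] For every $y\in K(X)$ and $m\geq n$, there is a bundle $F$ of rank $m$ with $[F]+y\in\Z$.
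\item[(b)] A bundle $V$ of rank $m>n$ with $[V]\in\Z$ is trivial.
\item[(c)] Every line bundle $L$ satisfies $([L]-1)^{n+1}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
A generic section of a bundle of rank greater than $n$ has no zeros, so such a bundle splits off a copy of $\C$.

(a) Every bundle is a summand of a trivial one, so $-y$ differs by an integer from the class of a bundle. Adjust its rank by adding or splitting off copies of $\C$.

(b) Some $V\oplus\C^k$ is trivial, and by induction we may assume $k=1$. Then $V$ is the orthogonal complement of a unit section of $X\times\C^{m+1}$, so it is pulled back along a map $X\to\sphere{2m+1}$. This map is null-homotopic because $\dim X<2m+1$.

(c) Write $L^{\oplus(n+1)}\cong W\oplus\C$. Taking exterior powers gives $\binom{n+1}{k}[L]^k=[\bigwedge^kW]+[\bigwedge^{k-1}W]$. The alternating sum of the right-hand sides over $0\leq k\leq n+1$ is zero.
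\end{proof}

Two steps remain, and each shortens the earlier proofs.

In \S\ref{sec:line} we write down a $G$-line bundle over a torus directly from generators of $G$. The earlier proofs first break $G$ into central products and construct actions piece by piece \cite[\S\S2--4]{Sz19}, or embed it in a product of Heisenberg groups \cite{Sz23a,Sz23b}.

In \S\ref{sec:trivial} we enlarge any such line bundle to a trivial $G$-bundle of bounded rank. The earlier proofs compute Chern characters, build bundles with prescribed Chern character, and deduce triviality from the Atiyah--Hirzebruch theorem. We observe instead that every class in the $K$-ring that is divisible by the order of the translation group comes from the quotient torus. This leaves only a congruence for a polynomial in one variable.

\section{Constructing actions on line bundles over a torus}\label{sec:line}
\begin{summary}
For a central extension of an abelian group, we realise each character of the kernel on an equivariant line bundle over one fixed torus.
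\end{summary}

\begin{prop}\label{prop:line}
Let $Z$ be a central subgroup of a finite group $G$ such that $G/Z$ is abelian and generated by $r$ elements. Then $G$ acts by translations on an $r$-dimensional torus $T$, with every stabiliser equal to $Z$. For each character $\chi$ of $Z$ there is a $G$-line bundle $L_\chi$ over $T$ on whose fibres $Z$ acts by $\chi$.
\end{prop}
\begin{proof}
Let $g_1,\dots,g_r$ generate $G$ modulo $Z$, and put $\sigma(m)=g_1^{m_1}\cdots g_r^{m_r}$ for $m\in\Z^r$. Commutators lie in $Z$, so they are central, and collecting terms gives
\[
\sigma(m)\sigma(m')=\sigma(m+m')\,w(m,m'),\qquad
w(m,m')=\prod_{j>k}[g_j,g_k]^{m_jm'_k}\in Z.
\]
Thus $m\mapsto\sigma(m)Z$ is a surjective homomorphism $\Z^r\to G/Z$. Its kernel $\Lambda$ has finite index, and $G/Z\cong\Z^r/\Lambda$ acts freely by translations on the torus $T=\R^r/\Lambda$.

Given $\chi$, choose $c_{jk}\in\R$ with $\chi([g_j,g_k])=\exp(2\pi i\,c_{jk})$, and set
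\[
b(x,y)=\exp\Big(2\pi i\sum_{j>k}c_{jk}x_jy_k\Big)\qquad(x,y\in\R^r).
\]
Then $b$ is a homomorphism in each variable, and $b(m,m')=\chi(w(m,m'))$ for $m,m'\in\Z^r$. Let the subgroup $\Gamma=\{(m,\sigma(m)z):m\in\Z^r,\ z\in Z\}$ of $\Z^r\times G$ act on $\R^r\times\C$ by
\[
(m,\sigma(m)z)\cdot(x,v)=\big(x+m,\ \chi(z)\,b(m,x)\,v\big).
\]
This is an action. Indeed, applying $(m',\sigma(m')z')$ and then $(m,\sigma(m)z)$ multiplies $v$ by
\[
\chi(zz')\,b(m,x+m')\,b(m',x)=\chi\big(w(m,m')zz'\big)\,b(m+m',x),
\]
which is the multiplier of their product.

The projection $\Gamma\to G$ is surjective with kernel $\Lambda\times\{1\}$, and this kernel acts on $\R^r$ by the lattice translations. Hence $L_\chi=(\R^r\times\C)/(\Lambda\times\{1\})$ is a $G$-line bundle over $T$. An element $z\in Z$ lifts to $(0,z)\in\Gamma$, so it acts on each fibre by $\chi(z)$.
\end{proof}

\section{Enlarging a line bundle to a trivial bundle}\label{sec:trivial}
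\begin{summary}
A bounded sum of tensor powers of a line bundle can be made congruent to an integer modulo any given $D$. When $D$ is the order of the translation group, a bundle from the quotient torus cancels the remainder.
\end{summary}

\begin{lem}\label{lem:Waring}
For all $k,D\in\Np$ there are $a_1,\dots,a_{4k}\in\N$ with $a_1=1$ and $D\mid a_1^k+\dots+a_{4k}^k$.
\end{lem}
\begin{proof}
We must write $-1$ as a sum of $4k-1$ $k$th powers in $\Z/D$, zeros being allowed. By the Chinese remainder theorem we may take $D=p^e$. For a unit $x$, let $\ell(x)$ be the least number of $k$th powers with sum $x$. The unit group has a cyclic subgroup of index at most $2$, so its subgroup of $k$th powers has index at most $2k$. Since $\ell$ is constant on the cosets of the latter, it takes at most $2k$ values.

Now run through the units among $1,\dots,D-1$ in increasing order. Each exceeds the previous one by $1$ or $2$, so $\ell$ rises by at most $2$ at each step. It starts at $\ell(1)=1$ and reaches a new maximum at most $2k-1$ times. Hence $\ell(-1)\leq1+2(2k-1)=4k-1$.
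\end{proof}

\begin{lem}\label{lem:polynomial}
Let $n\in\N$, $D\in\Np$ and $N_n=4^nn!$. There is a sum $f_n(t)$ of $N_n$ monomials $t^a$ with $a\in\N$, one of which is $t$, such that $f_n(t)\equiv N_n$ modulo the ideal $(D,(t-1)^{n+1})$ of $\Z[t]$.
\end{lem}
\begin{proof}
Take $f_0(t)=t$. For $n\geq1$, we have by induction $f_{n-1}(t)\equiv N_{n-1}+(t-1)^nh(t)\pmod D$ for some $h\in\Z[t]$. Since $t^a-1\equiv a(t-1)$ modulo $(t-1)^2$, it follows that
\[
f_{n-1}(t^a)\equiv N_{n-1}+a^n\,h(1)\,(t-1)^n \pmod{D,\ (t-1)^{n+1}}.
\]
So $f_n(t)=\sum_{j=1}^{4n}f_{n-1}(t^{a_j})$ works, with the $a_j$ given by Lemma~\ref{lem:Waring} for $k=n$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $A$ be a finite subgroup of a torus $T$, and let $q\colon T\to T/A$ be the quotient map. Then $|A|\cdot K(T)\subseteq q^*K(T/A)$.
\end{lem}
\begin{proof}
For a bundle $V$ over $T$, let $q_*V$ be the bundle over $T/A$ whose fibre over a coset is the direct sum of the fibres of $V$ over its points. Then $q^*q_*V\cong\bigoplus_{a\in A}\tau_a^*V$, where $\tau_a$ is translation by $a$. Each $\tau_a$ is homotopic to the identity, so $q^*[q_*V]=|A|\,[V]$.
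\end{proof}

\begin{prop}\label{prop:trivial}
Let a finite group $G$ act by translations on a torus $T$ of dimension at most $2n+1$, and let $R\geq4^nn!+n$. Then every $G$-line bundle $L$ over $T$ is an equivariant summand of a trivial $G$-bundle of rank $R$.
\end{prop}
\begin{proof}
Let $A\leq T$ be the image of $G$, and let $q\colon T\to T/A$ be the quotient map. Take $f_n(t)=\sum_jt^{e_j}$ from Lemma~\ref{lem:polynomial} with $D=|A|$. The $G$-bundle $E=\bigoplus_jL^{\otimes e_j}$ has rank $N_n$ and has $L$ as a summand. By Lemma~\ref{lem:standard}(c) and Lemma~\ref{lem:transfer},
\[
[E]=f_n([L])\ \in\ N_n+|A|\cdot K(T)\ \subseteq\ q^*K(T/A).
\]
Write $[E]=q^*y$. By Lemma~\ref{lem:standard}(a), there is a bundle $F$ of rank $R-N_n$ over $T/A$ with $[F]+y\in\Z$. As $q$ is $G$-invariant, $q^*F\subseteq T\times F$ is a $G$-bundle under $g(x,v)=(gx,v)$. The $G$-bundle $E\oplus q^*F$ has rank $R>n$ and class $q^*(y+[F])\in\Z$, so it is trivial by Lemma~\ref{lem:standard}(b).
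\end{proof}

\section{Proof of theorems}\label{sec:main}
\begin{summary}
We combine the two propositions and then specialise to the families of \cite{Sz19} and \cite{Sz23b}.
\end{summary}

\begin{thm}\label{thm:main}
Let $r,s\in\N$, $n=\lfloor r/2\rfloor$ and $R\geq4^nn!+n$. Let $G$ be a finite group with a central subgroup $Z$ such that $G/Z$ is abelian. If $G/Z$ can be generated by $r$ elements and $Z$ by $s$ elements, then $G$ acts freely on $\torus{r}\times\U(R)^s$.
\end{thm}
\begin{proof}
Being a product of $s$ cyclic groups, $Z$ has characters $\chi_1,\dots,\chi_s$ with trivial common kernel. Take $T\cong\torus{r}$ and the bundles $L_{\chi_j}$ from Proposition~\ref{prop:line}. By Proposition~\ref{prop:trivial}, each $L_{\chi_j}$ is an equivariant summand of a trivial $G$-bundle $V_j$ of rank $R$. The stabiliser of any $x\in T$ is $Z$, which acts faithfully already on $\bigoplus_j(L_{\chi_j})_x$. Now apply Lemma~\ref{lem:frames}.
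\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Heisenberg} and~\ref{thm:special}]
In $H_{2n+1}(\Z/d)$, the matrices with $a=0$ and $b=0$ form a cyclic central subgroup with quotient $(\Z/d)^{2n}$. Apply Theorem~\ref{thm:main} with $(r,s)=(2n,1)$.

A special group of order $p^r$ is abelian modulo its centre. Both the centre and the quotient have order dividing $p^r$, so each can be generated by $r$ elements. Apply Theorem~\ref{thm:main} with $s=r$.

The values of $R$ given in \S\ref{sec:intro} are admissible because $4^nn!+n\leq5^nn!$.
\end{proof}

The common generalisation in \cite{Sz19} concerns the following groups. For $(n,m)\in\Np^2$, each member of the family $\Sp_{n,m}$ defined there is a central product, and hence a quotient of the direct product, of an $m$-generated finite abelian group $A$ and $n$ groups of the form
\[
E(d,j)=\langle\alpha,\beta,\gamma:\ \alpha^d=\beta^d=\gamma^j,\ \gamma^d=[\alpha,\gamma]=[\beta,\gamma]=1,\ [\alpha,\beta]=\gamma\rangle.
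\]
We need nothing else about this family. For $I\subset\Np^2$, the family $\Sp_I^r$ consists of the subgroups of products $G_1\times\dots\times G_r$ in which each $G_k$ lies in some $\Sp_{n,m}$ with $(n,m)\in I$.

\begin{thm}[{\cite[Theorem~5.4]{Sz19}}]\label{thm:central}
For each finite $I\subset\Np^2$ there is a compact connected manifold $X_I$ such that, for all $r\in\Np$, every member of $\Sp_I^r$ embeds in $\Diff(X_I^r)$.
\end{thm}
\begin{proof}
Let $G\in\Sp_{n,m}$, and let $Z\leq G$ be generated by the images of $A$ and of the $n$ elements $\gamma$. Then $Z$ is central and has $n+m$ generators, while $G/Z$ is abelian and has $2n$ generators. These numbers are bounded for $(n,m)\in I$, so Theorem~\ref{thm:main} gives one manifold $X_I$ on which all such $G$ act freely. A product of $r$ of them acts freely on $X_I^r$, and so do its subgroups.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also covers every finite $r$-generated nilpotent group $G$ of class at most $2$. Take $Z=[G,G]$, which is generated by the $\binom r2$ commutators of the generators. If $G$ has rank at most $r$, meaning that all its subgroups can be generated by $r$ elements, then $s=r$ suffices. This recovers \cite[Theorem~B]{Sz23b} with the manifold $\torus{r}\times\U(R)^r$.
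\end{rem}

\end{document}
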